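# Cantor families of free vibrations by the contraction principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Berti–Bolle theorem on periodic solutions of completely resonant wave equations without a Nash–Moser scheme. After subtracting one scalar counterterm and giving the sparse resonant modes half a derivative less weight, the whole equation becomes a contraction. We also prove the genericity assertion of the theorem for every degree $p\ge2$.

## 1. The theorem, earlier work, and what is new

Consider
$$u_{tt}-u_{xx}+f(x,u)=0,\qquad u(t,0)=u(t,\pi)=0. \tag{1}$$
Here $f=\sum_{k\ge p}a_k(x)u^k$ with $p\ge2$, the $a_k\in H^1(0,\pi)$ are real, and $\sum\|a_k\|_{H^1}\rho^k<\infty$ for some $\rho>0$. Let $X_{\sigma,s}$ be the space of real functions $u=\sum_{l\in\mathbb Z}e^{ilt}u_l(x)$, with $u_l\in H^1_0(0,\pi)$, such that
$$\|u\|_{\sigma,s}^2=\sum_l e^{2\sigma|l|}(1+|l|^{2s})\|u_l\|_{H^1}^2<\infty .$$
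Let $V$ be the subspace of solutions of $v_{tt}=v_{xx}$.

**Theorem.** *For each $p\ge2$ there is an open dense set $\mathcal A_p\subset H^1(0,\pi)$ with the following property. If $a_p\in\mathcal A_p$, there are $s^*=\pm1$, $\sigma,\delta_0>0$, a Cantor set $\mathcal C\subset[0,\delta_0)$, and a curve $\tilde u:[0,\delta_0)\to X_{\sigma,s}$, of class $C^\infty$ for every $s\geq 0$, such that:*

1. *For $\delta\in\mathcal C$ and $\omega=\sqrt{1+2s^*\delta^{p-1}}$, the function $\tilde u(\delta)(\omega t,x)$ solves (1). Moreover $\operatorname{meas}((0,r)\setminus\mathcal C)=O(r^p)$, so $\mathcal C$ has density $1$ at $0$.*
2. *$\|\tilde u(\delta)-\delta v_0\|_{\sigma,s}=O(\delta^2)$ for some $v_0\in V\setminus\{0\}$.*

*For odd $p$, every $a_p$ with $\int_0^\pi a_p\ne0$ belongs to $\mathcal A_p$, and one may take $s^*=\operatorname{sign}\int_0^\pi a_p$. This includes $f=a_3u^3+O(u^4)$ with constant $a_3\neq0$.*

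**Earlier work.** Berti and Bolle announced this theorem in [1], without the rate $O(r^p)$ and with the last assertion only for constant $a_3$. Their full paper [2] continues a nondegenerate solution of a limit equation. It uses a three-part Lyapunov–Schmidt splitting, a Nash–Moser iteration, Sturm–Liouville diagonalization of the linearized operators, and a smooth extension from a Cantor set. The later treatments [3, 9] also use Nash–Moser iteration. Gentile, Mastropietro and Procesi [8] treated odd $f=au^3+O(u^5)$ by resummed Lindstedt series. Contraction proofs for (1) were known for a set of frequencies of measure zero [6].

The density of $\mathcal A_p$ is asserted without proof in [1], and the arXiv version of [2] claims only an open set. Nondegeneracy is verified in [2] for $a_3$ of nonzero mean, and in [2, 5] for certain quadratic and quartic terms with a different frequency scaling. The paper [4] avoids nondegeneracy by a variational method. I know of no earlier proof of density for $p\ne3$.

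**What is new.**

- Section 3 replaces the whole small-divisor machinery by one multilinear estimate and Banach's fixed point theorem.
- Section 4 proves nondegeneracy for all odd $p$ by a maximum principle. This completes the theorem for odd $p$.
- Section 5 proves density for even $p$. It involves no small divisors and has no counterpart in [1, 2].

The mean-value shift of the divisors and the use of short periods come from [2]. Separation of singular sites goes back to Craig and Wayne [7], and counterterms are used in [8]. Delort [10] and Alazard and Shao [11] avoid Nash–Moser iteration in other problems by paradifferential calculus. No result of [1]–[11] is used below.

## 2. The limit equation

Write $q=p+1$ and $[l]=1+|l|$. The symbol $\langle\cdot\rangle$ is the mean over all variables, and $\langle\cdot\rangle_s$ is the mean over $s$ only. Put
$$\varepsilon=s^*\delta^{p-1},\qquad \omega^2=1+2\varepsilon,\qquad g_\delta(u)=s^*\sum_{k\ge p}\delta^{k-p}a_ku^k .$$
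Let $u_{lj}$ be the coefficient of $e^{ilt}\sin jx$ in $u$, for $j\ge1$. For $\delta\neq0$, the function $\delta u(\omega t,x)$ solves (1) exactly when
$$d_{lj}u_{lj}=g_\delta(u)_{lj},\qquad d_{lj}=\frac{\omega^2l^2-j^2}{\varepsilon}=2l^2+\frac{l^2-j^2}{\varepsilon}. \tag{2}$$
Let $K$ multiply $u_{lj}$ by $1/(2l^2)$ if $j=|l|$, and by $0$ otherwise. The limit equation is $v=Kg_0(v)$. It is the Euler–Lagrange equation of $\langle v_t^2\rangle-s^*\langle a_pv^q\rangle/q$ on $V$.

Let $\mathcal H$ be the space of odd real functions in $H^1(\mathbb R/2\pi\mathbb Z)$. Elements of $V$ that are even in $t$ have the form $v=\eta(t+x)-\eta(t-x)$ with $\eta\in\mathcal H$. The functional then equals $4E_\kappa(\eta)$, where
$$E_\kappa(\eta)=\tfrac12\langle\eta'^2\rangle-J_\kappa(\eta),\qquad J_\kappa(\eta)=\tfrac1{2q}\big\langle\kappa(t-s)(\eta(t)-\eta(s))^q\big\rangle ,$$
$$\kappa(y)=\tfrac{s^*}4\big(a_p(y/2)+(-1)^qa_p(\pi-y/2)\big),\qquad 0<y<2\pi .$$
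The kernel $\kappa$ is extended periodically. It ranges over the space $\mathcal K$ of real $H^1(0,2\pi)$ functions with $\kappa(2\pi-y)=(-1)^q\kappa(y)$. Critical points of $E_\kappa$ are the solutions of
$$-\eta''(t)=\big\langle\kappa(t-s)(\eta(t)-\eta(s))^p\big\rangle_s . \tag{3}$$
If $J_\kappa$ takes a positive value, there is a nonzero solution: maximize the weakly continuous $J_\kappa$ on $\{\langle\eta'^2\rangle\le1\}$ and rescale. The Hessian of $E_\kappa$ is the identity plus a compact operator. A critical point is *nondegenerate* if the Hessian is injective on $\mathcal H$.

Solutions of period $2\pi/n$ are the functions $n^{2/(p-1)}\eta(nt)$, where $\eta$ is a critical point for the kernel
$$\kappa_n(y)=\frac1n\sum_{k=0}^{n-1}\kappa\Big(\frac{y+2\pi k}{n}\Big).$$

**Definition.** $\mathcal A_p$ is the set of $a_p$ such that, for some $s^*$ and $n$, the functional $E_{\kappa_n}$ has a nonzero nondegenerate critical point.

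This set is open by the implicit function theorem.

Let $W_\sigma$ be the algebra with norm $\sum e^{\sigma|l|}|\hat\eta(l)|$. Note that $\mathcal H\subset W_0$.

**Lemma 1.** *A solution of (3) in $W_\sigma$, $\sigma\ge0$, lies in $W_{\sigma'}$ for some $\sigma'>\sigma$.*

*Proof.* Let $y(\tau)=\sum e^{\sigma|l|+\tau\min(|l|,M)}|\hat\eta(l)|$. These weights are submultiplicative. Using (3) for $|l|>N$ gives
$$y(\tau)\le e^{\tau N}y(0)+CN^{-2}y(\tau)^p.$$
Fix $N$ with $CN^{-2}(4y(0))^p\le y(0)$. By continuity, $y(\tau)\le4y(0)$ for $0\le\tau\le1/N$. Let $M\to\infty$. ∎

## 3. The contraction

Let $a_p\in\mathcal A_p$, and let $v_0\ne0$ be the corresponding solution of $v=Kg_0(v)$. We work with real functions that are even and $2\pi/n$-periodic in $t$, with values in $H^1_0$. We use the algebra norms
$$|u|_{\sigma,r}=\sum_l e^{\sigma|l|}[l]^r\|u_l\|_{H^1},$$
and write $Y_\sigma$ for the space with norm $|\cdot|_{\sigma,0}$. By Lemma 1, $|v_0|_{\sigma_0,3}<\infty$ for some $\sigma_0>0$.

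Put $m_0=\langle g_0'(v_0)\rangle$. Our parameter is $\lambda=(\delta,m)$, with $|m-m_0|<1$ and $|\delta|<\delta_0$, where $\delta_0$ is small. Constants $C$ do not depend on $\lambda$ or on $\sigma\in[0,\sigma_0]$.

### 3.1 The divisors

Call a pair $(l,j)$ with $j\ne|l|$ *near-resonant* if
$$4|\varepsilon|[l]>1\quad\text{and}\quad\big|\omega|l|-j\big|<\tfrac12 .$$
Each $l$ has at most one such $j$. Since $|l^2-j^2|\ge[l]$, the other pairs with $j\neq|l|$ satisfy $|\omega^2l^2-j^2|\ge[l]/3$. Hence for those pairs
$$|d_{lj}|,\ |d_{lj}-m|\ \ge\ \frac{[l]}{4|\varepsilon|}. \tag{4}$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$. Define
$$\chi_l=\prod_{0\le l'\le|l|}\ \prod_{j'\ne l'}\chi\big([l']^{1/4}d_{l'j'}\big)\,\chi\big([l']^{1/4}(d_{l'j'}-m)\big),\qquad G_{lj}=\frac{\chi_l}{d_{lj}-m}$$
for $j\ne|l|$. Set $G_{lj}=0$ if $j=|l|$, $\chi_l=0$ or $\delta=0$. Let $G$ be the corresponding Fourier multiplier. Call $(l,j)$, and also $l$, *singular* if $|G_{lj}|>[l]^{-3/4}$.

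**Lemma 2.**

*(a) Singular pairs are near-resonant and satisfy $|G_{lj}|\le C|\varepsilon|^{1/4}[l]^{1/2}$. All other pairs satisfy $|G_{lj}|\le C|\varepsilon|^{1/4}[l]^{-1/2}$.*

*(b) If $l_1\ne l_2$ are singular, then $[l_1]\le C|l_1-l_2|^5$.*

*(c) $G_{lj}$ is smooth in $\lambda$, including at $\delta=0$. Each of its derivatives is bounded by a polynomial in $[l]$, uniformly in $j$.*

*Proof.* (a) For near-resonant pairs, use $|G_{lj}|\le[l]^{1/4}$ and $[l]^{-1}<4|\varepsilon|$. For the others, use (4).

(b) The case of opposite signs is trivial, so by symmetry take $0<l_1<l_2$ and bound both numbers. A singular pair $(l,j)$ with $l>0$ has $|d_{lj}|\le Cl^{3/4}$, so $|\omega l-j|\le C|\varepsilon|l^{-1/4}$. The difference $(l',j')=(l_2-l_1,j_2-j_1)$ therefore satisfies $|\omega l'-j'|\le C|\varepsilon|l_1^{-1/4}$. Thus $j'\ge1$ and
$$|d_{l'j'}|\le Cl'\,l_1^{-1/4}.$$
But $|d_{l'j'}|\ge[l']^{-1/4}$: this is clear if $j'=l'$, and otherwise follows from $\chi_{l_2}\ne0$. Hence $l_1\le Cl'^5$, and the same follows for $l_2=l_1+l'$.

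(c) Write $1/(d_{lj}-m)=\varepsilon/(\omega^2l^2-j^2-\varepsilon m)$. On the support of $\chi_l$, the last denominator has modulus at least $[l]^{-5/4}/4$, and its derivatives are $O([l]^2)$. By (4), at most $2[l]$ factors of $\chi_l$ differ from $1$, and these occur only when $1/|\varepsilon|<4[l]$. Leibniz's rule gives the claim. ∎

### 3.2 The estimate

Let $P$ be the projection onto the singular modes, and set
$$\|u\|=|Pu|_{\sigma,5/2}+|(I-P)u|_{\sigma,3},\qquad \|u\|_*=|Pu|_{\sigma,3}+|u|_{\sigma,5/2}.$$
The sines are orthogonal in $H^1_0$. So $|u|_{\sigma,5/2}\le\|u\|\le2|u|_{\sigma,3}$, and Lemma 2(a) gives
$$\|Gu\|\le C|\varepsilon|^{1/4}\|u\|_*. \qquad\text{Also}\qquad \|Ku\|\le C|u|_{\sigma,1}. \tag{5}$$

The next lemma says that the counterterm recovers the half derivative lost on the singular modes.

**Lemma 3.** *For $a\in H^1(0,\pi)$ and $k\ge2$, the $k$-linear expression*
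$$B=a\,u^1\cdots u^k-\sum_{\alpha=1}^k\Big\langle a\prod_{\beta\ne\alpha}u^\beta\Big\rangle u^\alpha$$
*satisfies $\|B\|_*\le C^k\|a\|_{H^1}\prod_\alpha\|u^\alpha\|$.*

*Proof.* The algebra property bounds $|B|_{\sigma,5/2}$. It remains to bound $|PB|_{\sigma,3}$.

The norms are $\ell^1$ sums. We may therefore assume that each $u^\alpha$ is a complex function with a single time frequency $l_\alpha$, and that $Pu^\alpha$ equals $u^\alpha$ or $0$. Order the factors so that $|l_1|\ge|l_2|\ge\cdots$.

Then $B$ has the single frequency $l=\sum l_\alpha$, which we may assume singular. The $\alpha$-th counterterm vanishes unless $l_\alpha=l$. We have $[l]\le k[l_1]$ and $e^{\sigma|l|}\le\prod e^{\sigma|l_\alpha|}$. So only the weight $[l]^3$ has to be accounted for. There are four cases.

- If $Pu^1=0$, then $\|u^1\|$ supplies the weight $[l_1]^3$.
- If $Pu^1=u^1$ and $l_1\ne l$, Lemma 2(b) gives $[l]\le C(k[l_2])^5$. Hence $[l]^3\le Ck^5[l_1]^{5/2}[l_2]^{5/2}$.
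- If $l_1=l=l_\alpha$ for some $\alpha\ge2$, then $[l]^3\le[l_1]^{5/2}[l_\alpha]^{5/2}$.
- Otherwise $u^1$ is a multiple of the singular mode $e^{ilt}\sin jx$, the function $b=au^2\cdots u^k$ depends only on $x$, and $B=(b-\langle b\rangle)u^1$. Thus
$$PB=-\langle b\cos2jx\rangle\,u^1.$$
Integration by parts bounds this coefficient by $C\|b\|_{H^1}/[l]$, which suffices. ∎

### 3.3 The fixed point

We solve
$$F(\lambda,u):=u-Kg_\delta(u)-G\big[g_\delta(u)-\langle g_\delta'(u)\rangle u\big]=0. \tag{6}$$
Apply Lemma 3 to each term of the power series. It shows that the bracket and its $u$-derivative are uniformly bounded, from $\|\cdot\|$ to $\|\cdot\|_*$, on $\|u-v_0\|\le1$.

Put $Ah=h-K(g_0'(v_0)h)$. By (5), on a ball $\|u-v_0\|\le\varrho\le1$,
$$\|F(\lambda,v_0)\|\le C|\delta|^{1/4},\qquad\|D_uF-A\|\le C(\varrho+|\delta|^{1/4}).$$

In both norms $\|\cdot\|$ and $|\cdot|_{0,0}$, the operator $A$ is the identity plus a compact operator. It is injective by nondegeneracy, hence invertible. Its inverse is uniformly bounded: splitting into high and low frequencies gives
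$$\|h\|\le\|Ah\|+C|h|_{\sigma,1}\le\|Ah\|+\tfrac12\|h\|+C|h|_{0,0},$$
and $|h|_{0,0}\le C|Ah|_{0,0}\le C\|Ah\|$.

Choose $\varrho$ and then $\delta_0$ small. **The map $u\mapsto u-A^{-1}F(\lambda,u)$ is a contraction of the ball.** Taking $\sigma=\sigma_0$, we obtain for every $\lambda$ a solution $u(\lambda)$ of (6), with
$$|u(\lambda)-v_0|_{\sigma_0,0}\le C|\delta|^{1/4}. \tag{7}$$

### 3.4 Smoothness

By Lemma 2(c), $F$ is smooth in $(\lambda,u)$ as a map from a ball of $Y_\sigma$ to $Y_{\sigma'}$, whenever $\sigma'<\sigma$.

Let $\sigma\le\sigma_0/2$. By (7), for small $\delta_0$ every $u(\lambda')$ lies in the contraction ball belonging to any other parameter $\lambda$. In the norm belonging to $\lambda$, therefore,
$$\|u(\lambda')-u(\lambda)\|\le C\|F(\lambda,u(\lambda'))-F(\lambda',u(\lambda'))\|\le C|\lambda-\lambda'|.$$
The operator $L_\lambda=D_uF(\lambda,u(\lambda))$ has a uniformly bounded inverse for $\|\cdot\|$. Thus $L_\lambda^{-1}:Y_\sigma\to Y_{\sigma'}$ is bounded uniformly in $\lambda$ for $\sigma'<\sigma\le\sigma_0/2$. Taylor's formula shows that $u$ is differentiable into each $Y_\sigma$ with $\sigma<\sigma_0/2$, and
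$$\partial_\lambda u=-L_\lambda^{-1}\partial_\lambda F.$$

Suppose $u$ is $C^k$ into all these spaces. The identity
$$L_{\lambda'}^{-1}-L_\lambda^{-1}=L_{\lambda'}^{-1}(L_\lambda-L_{\lambda'})L_\lambda^{-1},$$
used with intermediate widths, shows that $L_\lambda^{-1}:Y_\sigma\to Y_{\sigma'}$ is $C^k$ in $\lambda$ for all such $\sigma'<\sigma$. Hence $u$ is $C^{k+1}$. By induction it is $C^\infty$.

### 3.5 The counterterm and the Cantor set

Since $u(0,m)=v_0$ for all $m$, the scalar implicit function theorem gives a smooth solution $m(\delta)$ of
$$m=\langle g_\delta'(u(\delta,m))\rangle,\qquad m(0)=m_0.$$
Put $\tilde u(\delta)=\delta\,u(\delta,m(\delta))$. This curve is smooth in $X_{\sigma_0/4,s}$ for every $s$, and it satisfies assertion 2.

Let $\mathcal C$ consist of $0$ and those $\delta\in(0,\delta_0/2]$ for which
$$|d_{lj}|,\ |d_{lj}-m(\delta)|\ \ge\ 2[l]^{-1/4}\qquad(l\ge0,\ j\ne l). \tag{8}$$
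For such $\delta>0$, all $\chi_l$ equal $1$. On the modes $j\neq|l|$, equation (6) then reads $(d_{lj}-m)u_{lj}=g_\delta(u)_{lj}-mu_{lj}$. On the modes $j=|l|$, it reads $2l^2u_{lj}=g_\delta(u)_{lj}$. This is (2). The solution is classical, because $u_{xx}=\omega^2u_{tt}+\varepsilon g_\delta(u)$ is continuous.

Only near-resonant pairs can violate (8), and they have $1\le|j-l|\le[l]$. For $0<\delta<r$,
$$|\partial_\delta d_{lj}|\ge|j-l|\,[l]\,r^{-p},$$
while $m'$ is bounded. Hence, for small $r$,
$$\operatorname{meas}((0,r)\setminus\mathcal C)\le Cr^p\sum_{l\ge0}[l]^{-5/4}\sum_{k=1}^{[l]}\frac1k\le Cr^p.$$

The set $\mathcal C$ is compact. It is nowhere dense, because (8) excludes every rational $\omega\ne1$. Removing a countable subset makes it a Cantor set. This proves assertions 1 and 2 for all $a_p\in\mathcal A_p$.

## 4. Odd $p$

**Proposition 4.** *For odd $p$ and $\kappa\equiv1$, there is a nonzero nondegenerate critical point.*

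Take $s^*=\operatorname{sign}\langle a_p\rangle$, where $\langle a_p\rangle\ne0$. The Riemann sums $\kappa_n$ converge uniformly to the positive constant $|\langle a_p\rangle|/2$. By scaling and the implicit function theorem, Proposition 4 gives $a_p\in\mathcal A_p$. So it completes the theorem for odd $p$.

*Proof.* There is a nonzero solution $\eta$, and by rescaling we may take its minimal period to be $2\pi$. Equation (3) reads $\eta''=-U'(\eta)$, where
$$U(y)=\frac1q\sum_{j\text{ even}}\binom qj\langle\eta^{q-j}\rangle y^j$$
is even and strictly convex. After a change of sign, therefore,
$$\eta(\pi-t)=\eta(t),\qquad \eta'>0\text{ on }[0,\pi/2),\qquad\eta''(\pi/2)<0.$$
A kernel element $\zeta\in\mathcal H$ solves
$$-\zeta''=U''(\eta)\zeta-p\big\langle(\eta(t)-\eta(s))^{p-1}\zeta(s)\big\rangle_s .$$
This equation commutes with $t\mapsto\pi-t$, so there are two cases.

*Case $\zeta(\pi-t)=-\zeta(t)$.* The last term vanishes. Then $\zeta$ and $\eta'$ solve the same second-order linear equation and both vanish at $\pi/2$, so they are proportional. Since $\zeta(0)=0\ne\eta'(0)$, we get $\zeta=0$.

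*Case $\zeta(\pi-t)=\zeta(t)$.* Work on $[0,\pi/2]$ and take means over this interval. With $c=\zeta(\pi/2)/\eta(\pi/2)$, write $\zeta=c\eta+\varphi\eta'$. The function $\varphi$ is smooth and vanishes at both endpoints. Conservation of energy gives
$$\tfrac12\eta'(t)^2=\langle H(t,s)\rangle_s,\qquad H=\frac1q\sum_{j\text{ even}}\binom qj\big(\eta(\tfrac\pi2)^j-\eta(t)^j\big)\eta(s)^{q-j}\ge0 .$$
The function $\eta+\tau\zeta$ has the same symmetries and solves (3) up to $O(\tau^2)$. It therefore satisfies this identity up to $O(\tau^2)$. The terms of order $\tau$ give
$$c\eta'^2+\varphi\eta'\eta''+\varphi'\eta'^2=\big\langle cqH+\varphi(t)\partial_tH+\varphi(s)\partial_sH\big\rangle_s .$$
Use $\langle\partial_tH\rangle_s=\eta'\eta''$ and integrate the last term by parts. For $t<\pi/2$ this yields
$$\varphi'(t)+\frac12\,\frac{\langle H(t,s)\varphi'(s)\rangle_s}{\langle H(t,s)\rangle_s}=\frac{c(p-1)}2 .$$
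Since $H\ge0$, the function $\psi=\varphi'-c(p-1)/3$ satisfies $\sup|\psi|\le\frac12\sup|\psi|$. So $\psi=0$. The boundary values of $\varphi$ now force $c=0$ and $\varphi=0$. ∎

## 5. Density for even $p$

From now on $p$ is even and $s^*=1$.

**Proposition 5.** *The set of $\kappa\in\mathcal K$ for which $E_\kappa$ has a degenerate critical point of minimal period $2\pi$ is meagre.*

We first deduce density. Every element of $\mathcal K$ has the form $c(\pi-y)+h(y)$ with $h\in\mathcal H$. It equals $\kappa_n$ for $\kappa=nc(\pi-y)+h(ny)$. So each bounded linear map $a_p\mapsto\kappa_n$ is onto, hence open, and pulls meagre sets back to meagre sets.

Next take $\eta'=\cos t+\cos2t$. As $y\to0$, we have $\langle(\eta(t)-\eta(t-y))^q\rangle_t\sim y^q\langle\eta'^q\rangle$, and $\langle\eta'^q\rangle>0$. So for $a_p$ outside a hyperplane, one of $J_\kappa(\pm\eta)$ is positive, and (3) has a nonzero solution. It rescales to a critical point of some $E_{\kappa_n}$ with minimal period $2\pi$. By Proposition 5 and Baire's theorem, $\mathcal A_p$ is dense.

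The proof of Proposition 5 uses two classical facts.

- **Wiman–Valiron** [12]. If $\Phi$ is transcendental and entire, there are $z_n\to\infty$ and $1\le\nu_n\le(\log|\Phi(z_n)|)^2$ such that $|\Phi(z_n)|=\max_{|z|=|z_n|}|\Phi(z)|$ and $\Phi(z_ne^{z/\nu_n})/\Phi(z_n)\to e^z$ locally uniformly.
- **Gantmacher–Krein** [13, Ch. II]. If all minors of a square matrix are positive, then every eigenvector has nonzero first and last coordinates.

Suppose that Proposition 5 is false. We show that a degeneracy then survives all small perturbations of $\kappa$. High-frequency perturbations will imply that the spectra of some explicit operators do not move in the kernel direction. This will force the kernel element to vanish.

### Step 1. A persistent degeneracy

Call a set of pairs $(\kappa,\cdot)$ *large* if its projection to $\mathcal K$ is not meagre. In any countable decomposition of a large set, some piece is large.

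Consider a critical point of minimal period $2\pi$ whose Hessian has a kernel of dimension $d\geq1$. Choose $d$ sine coefficients $\xi\in\mathbb R^d$ such that $\mathcal H'=\{\xi=0\}$ is a complement of the kernel. The Hessian is invertible on $\mathcal H'$. Solving the $\mathcal H'$-component of (3) locally gives analytic functions
$$\eta(\kappa,\xi),\qquad\phi(\kappa,\xi)=E_\kappa(\eta(\kappa,\xi)).$$
The minimal period stays $2\pi$, since finitely many nonzero Fourier coefficients guarantee it. Nearby critical points with a $d$-dimensional kernel correspond to
$$\nabla_\xi\phi=0,\qquad\nabla_\xi^2\phi=0. \tag{9}$$
By separability, the solution set of (9) is large in one such chart.

Let $\mathcal R$ be the real algebra generated by $1$, the $\xi_k$, and all $\xi$-derivatives of $\phi$.

**Claim.** *On some ball $\mathcal U\subset\mathcal K$ there is a continuous solution $\xi(\kappa)$ of (9) that also solves $d$ equations $P_1=\dots=P_d=0$, with $P_k\in\mathcal R$ and $\partial_\xi P$ invertible.*

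We use Jacobian extensions, as in Thom–Boardman theory. Choose $m\in\{0,\dots,d\}$ maximal with the following property. For some $P_1,\dots,P_m\in\mathcal R$ and some ordering of the coordinates, the set $S$ of solutions of (9) with
$$P_1=\dots=P_m=0,\qquad\det\frac{\partial(P_1,\dots,P_m)}{\partial(\xi_1,\dots,\xi_m)}\ne0$$
is large. Localize, keeping $S$ large, so that this determinant never vanishes and $\{P=0\}$ is a graph over a product of balls in $\kappa$ and $(\xi_{m+1},\dots,\xi_d)$.

For $Q\in\mathcal R$ and $k>m$, put
$$D_kQ=\det\frac{\partial(P_1,\dots,P_m,Q)}{\partial(\xi_1,\dots,\xi_m,\xi_k)}\in\mathcal R.$$
On the graph, $D_k$ is a nonvanishing multiple of differentiation along the graph with respect to $\xi_k$. If $Q$ vanishes on $S$ outside a non-large set, then so does $D_kQ$, by maximality of $m$.

Apply this repeatedly to the entries of (9). At a large set of points they vanish to infinite order along the graph. By analyticity they vanish on the whole graph over a non-meagre set of $\kappa$. That set is relatively closed, so it contains a ball. Fixing $\xi_{m+1},\dots,\xi_d$ supplies the remaining equations and proves the claim.

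### Step 2. A base point that is not entire

Choose $\kappa_0\in\mathcal U$ equal to $c_0(\pi-y)$, with $c_0\ne0$, plus a trigonometric polynomial, such that
$$\sum_{j=1}^p(-1)^j\binom pj\hat\kappa_0(jn)\ne0\qquad(n\ge1). \tag{10}$$
This is possible. For $n$ above the degree of the polynomial the sum is $(ic_0/n)\sum_{j\le p}1/j$, and the other $n$ exclude only finitely many hyperplanes. Put $\xi_0=\xi(\kappa_0)$ and $\eta_0=\eta(\kappa_0,\xi_0)$.

If $\eta_0$ were a trigonometric polynomial of degree $n$, the coefficient of $e^{ipnt}$ in (3) would contradict (10).

Suppose instead that $\eta_0=\Phi(e^{it})-\Phi(e^{-it})$ with $\Phi$ transcendental and entire. Put
$$Z_j(t)=\langle\kappa_0(y)(\eta_0(t)-\eta_0(t-y))^j\rangle_y.$$
Then $Z_0=0$ and $Z_p=-\eta_0''$. On $(0,2\pi)$, the derivative $\kappa_0'$ is a trigonometric polynomial of mean $-c_0$. Integration by parts therefore gives, for $j\geq1$,
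$$Z_j'=j\eta_0'Z_{j-1}-c_0\eta_0^j+\sum_{k<j}b_{jk}\eta_0^k, \tag{11}$$
with trigonometric polynomials $b_{jk}$.

Take the Wiman–Valiron points $z_n=e^{it_n}$ and put $M_n=\Phi(z_n)$. Then $\eta_0(t_n+z/\nu_n)/M_n\to e^{iz}$, and $|M_n|$ outgrows all powers of $|z_n|$ and $\nu_n$. Downward induction in (11) gives, locally uniformly,
$$\nu_nM_n^{-j}Z_j(t_n+z/\nu_n)\to\mu_je^{ijz},\qquad\mu_p=0,\qquad\mu_{j-1}=\mu_j+\frac{c_0}{ij}.$$
Thus $\mu_0\ne0$, which contradicts $Z_0=0$.

Hence $\sigma=\sup\{\tau:\eta_0\in W_\tau\}$ is finite. By Lemma 1, $\sigma>0$ and $\eta_0\notin W_\sigma$.

### Step 3. Choice of frequencies

There is a sequence $N\to\infty$ along which $\gamma_N=\widehat{\eta_0^p}(N)$ satisfies
$$|\gamma_N|\ge\frac{e^{-\sigma N}}N,\qquad\widehat{\eta_0^j}(N)=o(\gamma_N)\ \ (j<p),\qquad\widehat{\eta_0^j}(N+r)=O_r(\gamma_N)\ \ (j\le p). \tag{12}$$

To see this, let $X=\langle|\eta_0(\cdot-i\tau)|^{2p}\rangle^{1/2}$ for $0<\tau<\sigma$. By (3), $\|\eta_0''(\cdot-i\tau)\|_{L^2}\le CX$. Since $\eta_0\notin W_\sigma$, it follows that $X\to\infty$ as $\tau\uparrow\sigma$.

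Put $x_j(l)=e^{\tau l}|\widehat{\eta_0^j}(l)|$. By Parseval and Hölder, $\sum_lx_j(l)^2\le X^{2j/p}$, with equality for $j=p$. The sum over $l$ of
$$X^{2/p}\sum_{j<p}x_j(l)^2+\sum_{j\le p}\sum_{r\in\mathbb Z}2^{-|r|}x_j(l+r)^2+X^2[l]^{-2}$$
is therefore at most $C\sum_lx_p(l)^2$. So at some $l=N$ this expression is at most $Cx_p(N)^2$. As $\tau\uparrow\sigma$ we get $[N]x_p(N)\to\infty$. This forces $N\to+\infty$, and (12) follows.

### Step 4. Perturbation at these frequencies

Fix $R\in\mathbb N$. For real numbers $|\beta_r|\le N^{-4}$, let
$$b(y)=N^2\sum_{|r|\le R}\beta_r\sin((N+r)y).$$
Then $b\to0$ in $\mathcal K$. For odd $\eta$ we have $\widehat{\eta^j}(-l)=(-1)^j\widehat{\eta^j}(l)$, so the binomial formula gives
$$E_{\kappa_0+b}(\eta)=E_{\kappa_0}(\eta)-\tfrac12N^2c^TBc.$$
The vector $c=c(\eta)$ and the nonzero entries of the symmetric matrix $B$ are
$$c_{(r,j)}=\frac{\widehat{\eta^j}(N+r)}j,\qquad B_{(r,j),(r,q-j)}=ip\binom{p-1}{j-1}\beta_r\qquad(|r|\le R,\ 1\le j\le p).$$

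Now let $\eta=\eta(\kappa_0,\xi)$, with $\xi$ in a small complex ball about $\xi_0$ that does not depend on $N$. The implicit function theorem defining $\eta$ also applies in $W_{3\sigma/4}$, where the linearization is again injective and of the form identity plus compact. Hence
$$c=O(\theta),\qquad\theta=e^{-3\sigma N/4}.$$

Let $L$ be the Hessian of $E_{\kappa_0}$ at $\eta$ on $\mathcal H'$, viewed as an operator from $H^1$ to $H^{-1}$. Let $c'$ be the differential of $c$ on $\mathcal H'$. The correction $h=\eta(\kappa_0+b,\xi)-\eta$ is $O(\theta)$. Up to $O(\theta^3)$, the change in $\phi$ is
$$\tfrac12\langle hLh\rangle-\tfrac12N^2(c+c'h)^TB(c+c'h),$$
and $h$ is within $O(\theta^2)$ of the critical point of this quadratic function. Evaluating there, with $\Gamma_N=N^2c'L^{-1}c'^T$, gives
$$\phi(\kappa_0+b,\xi)-\phi(\kappa_0,\xi)=-\tfrac12N^2c^TB(I-\Gamma_NB)^{-1}c+O(\theta^3). \tag{13}$$
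Cauchy's estimates allow us to differentiate (13) in $\xi$.

In particular, each $\xi$-derivative of $\phi$ changes by $O(\theta^2)$. By the Claim, $\xi(\kappa_0+b)-\xi_0=O(\theta^2)$. Both derivatives in (9) vanish at $\xi(\kappa_0+b)$, so $\nabla_\xi\phi(\kappa_0+b,\xi_0)=O(\theta^4)$. Hence
$$\partial_{\xi_1}\big(c^TB(I-\Gamma_NB)^{-1}c\big)\big|_{\xi_0}=O(\theta^3). \tag{14}$$

We next find the limit of $\Gamma_N$. Up to an exponentially small error, the functional $c'_{(r,j)}$ is represented by
$$e_{rj}=\tfrac12\eta^{j-1}\big(e^{-i(N+r)t}+(-1)^je^{i(N+r)t}\big).$$
In $H^{-1}$ we have $e_{rj}=O(1/N)$ and $(L-N^2)e_{rj}=O(1)$. Therefore, uniformly in $\xi$,
$$(\Gamma_N)_{(r,j),(r',j')}=\langle e_{rj}e_{r'j'}\rangle+O(1/N)\ \longrightarrow\ \tfrac12(-1)^j\big\langle\eta^{j+j'-2}e^{i(r-r')t}\big\rangle.$$
The limit matrix factors as $\Gamma=\mathcal F\mathcal E$, where
$$\mathcal Ez=\sum z_{(r,j)}\eta^{j-1}e^{-irt},\qquad(\mathcal F\psi)_{(r,j)}=\tfrac12(-1)^j\langle\eta^{j-1}e^{irt}\psi\rangle .$$
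With $\beta(y)=\sum\beta_re^{-iry}$, the finite-rank operator $T_\beta=\mathcal EB\mathcal F$ is
$$T_\beta\psi(t)=-\tfrac{ip}2\big\langle\beta(t-s)(\eta(t)-\eta(s))^{p-1}\psi(s)\big\rangle_s .$$
Consequently
$$\Delta_N:=\det(I-\Gamma_NB)\ \longrightarrow\ \Delta:=\det(I-T_\beta),$$
together with all $\xi$-derivatives.

### Step 5. The determinant is stationary

A dot denotes $\partial_{\xi_1}$ at $\xi_0$. Call a quantity *stationary* if this derivative vanishes. We show that $\Delta$ is stationary.

Put
$$A_N=\gamma_N^{-2}\,\Delta_N\,c^TB(I-\Gamma_NB)^{-1}c.$$
This is a polynomial in $(\beta_r)$ of bounded degree. By (12), along a subsequence, $c/\gamma_N$ converges at $\xi_0$, and so $A_N$ converges there to a polynomial $A$.

By (12) and (14), the polynomial $\dot A_N\Delta_N-A_N\dot\Delta_N$ is exponentially small on the cube $|\beta_r|\le N^{-4}$. Rescaling the cube costs only a power of $N$, so its coefficients tend to $0$. Since $\Delta_N\to\Delta\not\equiv0$, the polynomials $\dot A_N$ stay bounded. Passing to the limit,
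$$\Delta\ \text{ divides }\ A\dot\Delta . \tag{15}$$

On the axis $\beta\equiv\beta_0$, by (12), only the component $c_{(0,p)}$ contributes to $A$. This gives
$$A/\Delta=\tfrac12\beta_0^2\,\big\langle(I-\beta_0T_1)^{-1}1\big\rangle . \tag{16}$$
We check that this function has $p$ distinct poles.

The operator $T_1$ is Hermitian. Its range consists of polynomials in $\eta_0$ of degree less than $p$, and it exchanges odd and even polynomials. In the basis $\eta_0,\eta_0^3,\dots,\eta_0^{p-1}$, the matrix of $T_1^2$ is $R_0M_0R_1M_1$. Here the $R_\alpha$ are antidiagonal with positive antidiagonal entries, and
$$M_\alpha=\big(\langle\eta_0^{2(j+k+\alpha)}\rangle\big)_{0\le j,k<p/2}.$$
By Cauchy–Binet, each minor of $M_\alpha$ is the integral of a product of two generalized Vandermonde determinants of the same sign, and so is positive. Reversing both rows and columns preserves this property, as does matrix multiplication. So all minors of $R_0M_0R_1M_1$ are positive. In particular $T_1$ has rank $p$.

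Let $\psi$ be an eigenfunction of $T_1$ with nonzero eigenvalue. Its odd part is a nonzero eigenvector of $T_1^2$. By Gantmacher–Krein, its coefficient of $\eta_0^{p-1}$ is nonzero. The corresponding coefficient of $T_1\psi$ is $-\frac{ip}2\langle\psi\rangle$, so $\langle\psi\rangle\ne0$. Thus the $p$ nonzero eigenvalues are simple, and each gives a pole of (16).

Both $\Delta$ and $\dot\Delta$ have degree at most $p$ in $\beta_0$. When the other $\beta_r$ are small, $\Delta$ therefore has $p$ simple roots in $\beta_0$, at which $A\ne0$. By (15), $\dot\Delta$ vanishes at these roots. So the rational function $\dot\Delta/\Delta$ does not depend on $\beta_0$.

Conjugating $T_\beta$ by $e^{irt}$ shifts the indices of $\beta$ and preserves $\Delta$. Since $R$ is arbitrary, $\dot\Delta/\Delta$ depends on no $\beta_r$. It vanishes at $\beta=0$, so $\dot\Delta=0$. Expanding $\log\Delta$, we conclude:

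*For every $m$ and every complex trigonometric polynomial $\beta$, the trace $\operatorname{tr}T_\beta^m$ is stationary.*

### Step 6. Stationary traces force $\dot\eta=0$

By polarization,
$$\sum_{j+k=m}\operatorname{tr}\big(T_\alpha T_\beta^jT_1T_\beta^k\big)$$
is stationary for all trigonometric polynomials $\alpha,\beta$. Let $\beta$ run through the partial Fourier sums of the $(p-1)$-st derivative of the Dirac mass. On smooth functions, $T_\beta$ then converges to a nonzero constant times multiplication by
$$w=(\eta')^{p-1}.$$
The traces and their $\xi_1$-derivatives converge, because $T_\alpha$ has finite rank and a smooth kernel. As $\alpha$ is arbitrary,
$$\Big\langle(\eta(t)-\eta(t-y))^{2p-2}\,\frac{Q(w(t))-Q(w(t-y))}{w(t)-w(t-y)}\Big\rangle_t \tag{17}$$
is stationary for every $y$ and every polynomial $Q$. By $C^2$ approximation, the same holds for every smooth $Q$.

Take an interval of nonzero regular values $z$ in the range of $w$. Let $t_j(z)$ be the solutions of $w(t)=z$ modulo $2\pi$. If $y$ is not a difference $t_j-t_k$, taking $Q$ supported near $z$ in (17) shows that
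$$\Theta(z,y)=\sum_j\sum_\pm\frac{(\eta(t_j\pm y)-\eta(t_j))^{2p-2}}{|w'(t_j)|\,\big(z-w(t_j\pm y)\big)}$$
is stationary.

At $\xi_0$, no difference $t_j-t_k$ with $j\ne k$ is constant in $z$. Otherwise, by analyticity, it would be a period of $w$. Since $p-1$ is odd, it would be a period of $\eta_0'$, hence of $\eta_0$, whose minimal period is $2\pi$.

Shrink the interval so that the derivatives $dt_j/dz$ are pairwise distinct, and let $t_1$ have the largest. Since $w$ is even, $-t_1$ is another solution, and it has the smallest derivative. So $2t_1=t_1-(-t_1)$ grows strictly faster than every other difference. After shrinking again, $2t_1$ differs from all other differences modulo $2\pi$, and $\eta_0(t_1)\ne0$.

Exactly two terms of $\Theta$ are then singular at $y=2t_1$, and by parity they are equal. Near this point,
$$\Theta=\frac{h(y,\xi)}{y-2t_1(z,\xi)}$$
with $h$ smooth and nonzero. Stationarity forces $\dot t_1=0$, since otherwise $\dot\Theta$ would have a double pole.

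Hence $\dot w(t_1(z))=0$. As $z\neq0$, this gives $\dot\eta'(t_1(z))=0$. So the odd analytic function $\dot\eta$ has zero derivative on an interval, and $\dot\eta=0$. This is impossible, because $\xi_1$ is a Fourier coefficient of $\eta$.

This proves Proposition 5 and completes the proof of the theorem. ∎
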